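# Buying data without a prior: exact minimax variance and a sharp competitive ratio under a hard budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Immorlica, Lucier, Syrgkanis and Ziani found the variance-minimizing truthful mechanism for buying data whose costs are correlated with the data. They assume a known regular cost distribution, a fixed menu, the Horvitz–Thompson estimator, and a budget that holds only in expectation. We remove these restrictions simultaneously. First we determine the exact minimax variance over all truthful adaptive mechanisms and all unbiased estimators. Then we give an online mechanism that has no prior, never exceeds its budget $B$, is exactly unbiased, and comes within a factor $1+O(B^{-1/2})$ of that minimax value. Here $B$ is measured in units of the largest possible cost. The bound is uniform in the population size and the cost distribution, and its rate is optimal. The previous prior-free guarantee was a constant factor, with the budget holding only in expectation.

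## 1. Setting and previous results

There are $n$ agents. Agent $i$ has a private cost $c_i\in[0,1]$ and a verifiable data point $z_i\in[0,1]$. She reports a cost, and the analyst decides whether to buy $z_i$ and what to pay. The budget is $B\in(0,n]$. Write $b=B/n$ and $\bar z=\frac1n\sum_i z_i$. We consider two models.

* **I.i.d. model** [1,2]. The pairs $(c_i,z_i)$ are drawn independently from an unknown law $\mathcal D$ with cost marginal $F$. The target is $\theta=\mathbb E z$. We write $\operatorname{Var}^*_F$ for the supremum of the variance over all $\mathcal D$ with cost marginal $F$.
* **Random-order model** [3]. A fixed population arrives in uniformly random order. Here $F$ is its empirical cost distribution, and the target is $\bar z$.

A *price rule* is a distribution $G$ on $[0,1]$. The analyst draws $p\sim G$ and buys at price $p$ if the reported cost is at most $p$. Identifying $F$ with its CDF, put
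$$A_G(c)=G([c,1]),\qquad g_G=1/A_G,\qquad S_F(G)=\int pF(p)\,dG(p),\qquad m(G)=\int p\,dG(p).$$
Thus $A_G$ is the allocation rule, $S_F(G)$ is the expected payment, and $m(G)$ is the expected offer. Define
$$W=W(F,b)=\inf\{\mathbb E_F\,g_G:\ S_F(G)\le b\}\in[1,1/b].$$

The best previous results that I know of are the following.

* Roth and Schoenebeck [1] reduced the problem to price rules and solved the program defining $W$ for a known smooth $F$. They also observed that centering the Horvitz–Thompson estimator makes this the exact objective. This gives worst-case variance $W/(4n)$.
* Chen et al. [2, Theorem 1] found the exactly optimal fixed menu for the uncentered Horvitz–Thompson estimator, for a known regular $F$.
* Chen and Zheng [3] solved the program defining $W$ for arbitrary finite cost sets. For unknown costs in random order, they gave an online mechanism that is competitive, up to a constant factor, with the optimal known-cost Horvitz–Thompson mechanism. In our notation their benchmark variance is $(W-1)/n$.
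* Without incentives, Aronow and Lopatto [4] proved that independent sampling with the centered estimator is minimax among design-unbiased strategies for a bounded finite population. Armstrong [5] proved asymptotic efficiency bounds for adaptive designs.

In [1–3] the budget holds only in expectation. For additive objectives with a known prior, one can enforce a hard budget by stopping when the money runs out [6]. Here, simply dropping the remaining agents would bias the estimator.

## 2. New results

Our lower bounds cover a very general class. A *procedure* collects all reports and then buys data points one at a time. Each decision may depend on the reports, a random seed, and the data already bought. The payments and the estimate $\hat\theta$ are arbitrary functions of this transcript.

In the i.i.d. model, suppose agent $i$ reports $r$, holds data $z$, and the others are truthful. Let $a_i(r)$ be her probability of being bought, which cannot depend on $z$. Let $P_i(r,z)$ be her expected payment. The procedure is *$F$-feasible* if, for every $\mathcal D$ with cost marginal $F$, the expected total payment is at most $B$ and
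$$P_i(c,z)-c\,a_i(c)\ \ge\ \max\{0,\ P_i(r,z)-c\,a_i(r)\}\tag{1}$$
for all $i$, all $z$, and all $c,r\in\operatorname{supp}F$. Both the procedure and the estimator may depend on $F$.

**Theorem 1 (exact benchmark).** In the i.i.d. model, the following hold for every $F$, $n$ and $B$.

(a) The minimum of $\operatorname{Var}^*_F(\hat\theta)$ over all $F$-feasible procedures with unbiased $\hat\theta$ is exactly $W/(4n)$.

(b) Every $F$-feasible procedure, biased or not, has worst-case mean squared error at least $\big(1-12(n/B^2)^{1/4}\big)W/(4n)$.

**Theorem 2 (main theorem).** There is an absolute constant $C$ with the following property. For all $4\le B\le n$ there is an online mechanism, depending only on $n$ and $B$, such that:

1. For every outcome of its coins, it is truthful and individually rational, and it pays at most $B$ in total.
2. For every fixed sequence of agents, $\mathbb E\hat\theta=\bar z$.
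3. In both models,
$$\mathbb E(\hat\theta-\bar z)^2\le\frac1{4n}\Big(W-1+\frac{CW}{\sqrt B}\Big).$$

Consequently, in the i.i.d. model, for every $F$,
$$\operatorname{Var}^*_F(\hat\theta)\le\Big(1+\frac C{\sqrt B}\Big)\frac{W(F,b)}{4n}.$$

**Theorem 3 (the rate is sharp).** Let $4\le B\le n/2$. Suppose a single procedure is $F$-feasible for all $F$, satisfies (1) for all $c,r\in[0,1]$, and is unbiased for all $\mathcal D$. Then for some $F$,
$$\operatorname{Var}^*_F(\hat\theta)\ge\Big(1+\frac1{100\sqrt B}\Big)\frac{W(F,b)}{4n}.$$

So the optimal prior-free ratio is $1+\Theta(B^{-1/2})$ throughout the range $4\le B\le n/2$. This is true online or offline, and with a hard or an expected budget. By Theorem 1(b), our mechanism is asymptotically minimax even among biased procedures whenever $B/\sqrt n\to\infty$. I have not optimized $C$.

**Comparison with [2] and [3].** Take $z\sim\mathrm{Bernoulli}(q)$ independent of $c$. This shows that the optimum in [2] is at least $\max_{q\in[0,1]}(qW-q^2)/n$. That exceeds $W/(4n)$ by a factor of $W$ when $W\le2$, and by a factor of $4(1-1/W)$ when $W\ge2$. This gain comes from the centering in [1].

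The new content of Theorem 1 is the lower bound: nonlinear unbiased estimators, adaptivity and data-dependent payments gain nothing further. Theorem 2 replaces the constant-factor loss of [3] by a vanishing loss. It does so against a benchmark four times smaller, and under a hard budget.

Below, $C$ denotes absolute constants that may change from line to line, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

## 3. Two properties of the optimal price rule

**Lemma 4.** For every $F$ and every $b\in(0,1]$, the infimum defining $W$ is attained by a rule $G^*=G^*(F)$ with the following properties, where $g^*=g_{G^*}$.

(a) $m(G^*)\le2b$.

(b) For every price rule $G$, $\ \mathbb E_F[A_G\,g^{*2}]\le W\max\{1,S_F(G)/b\}$. In particular, taking $G=\delta_1$ gives $\mathbb E_F\,g^{*2}\le W/b$.

*Proof.* Let $\bar c=\max\operatorname{supp}F$. If $\bar c\le b$, take $G^*=\delta_{\bar c}$. Then $W=1$ and all claims are immediate. So assume $\bar c>b$.

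*Construction.* For $v>0$ let
$$h(v)=\min_{p\in[0,1]}\{v(1-F(p))+pF(p)\}.$$
The minimization amounts to maximizing $(v-p)F(p)$. This function is upper semicontinuous on $p\le v$ and nonpositive on $p>v$. So there is a least minimizer $p(v)$, and $p(v)\le v$. It follows that $p(v)\le h(v)\le1$.

The function $p(v)$ is nondecreasing. Indeed, if $p'<p(v)$, then $p(v)$ is strictly better than $p'$ at $v$. It stays strictly better at larger $v$ because $F(p')\le F(p(v))$.

Hence $r(v)=p(v)F(p(v))$ is nondecreasing, and it tends to $0$ as $v\to0$. For $v>\bar c$ we have $(v-p(v))F(p(v))\ge v-\bar c$. So $p(v)\le\bar c$ and $F(p(v))\to1$, which gives $r(v)\to\bar c$ as $v\to\infty$.

By dominated convergence, $\alpha\mapsto\int_0^1r(\alpha^2/a^2)\,da$ is continuous, with limits $0$ and $\bar c$. Choose the least $\alpha$ at which it equals $b$, and put $v(a)=\alpha^2/a^2$. Let $G^*$ be the law of $p(v(U))$, with $U$ uniform on $(0,1)$. Then $S_F(G^*)=b$.

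*Optimality.* Any $G$ is the law of $\tilde p(U)$ for some nonincreasing $\tilde p$. The set $\{a:\tilde p(a)\ge c\}$ is an initial interval of length $A_G(c)$, so
$$g_G(c)=1+\int_0^1\mathbf 1\{\tilde p(a)<c\}\,a^{-2}\,da .$$
Therefore
$$\alpha^2(\mathbb E_Fg_G-1)+S_F(G)=\int_0^1\big[v(a)(1-F(\tilde p(a)))+\tilde p(a)F(\tilde p(a))\big]da\ \ge\int_0^1h(v(a))\,da,$$
with equality for $G^*$. Since $S_F(G^*)=b$, the rule $G^*$ is optimal.

*(a).* The function $h$ is concave, and $h'(v)=1-F(p(v))$ almost everywhere. So $r=h-vh'$ almost everywhere, and
$$\frac{d}{da}\big[a\,h(v(a))\big]=2r(v(a))-h(v(a)).$$
Integrating over $(0,1)$ gives $2b-\int_0^1h(v(a))\,da=h(\alpha^2)\ge0$. Now use $p(v)\le h(v)$.

*(b).* If $S_F(G)>b$, replace $G$ by $tG+(1-t)\delta_0$ with $t=b/S_F(G)$. So we may assume $S_F(G)\le b$. Write $A^*=A_{G^*}$ and $A_t=(1-t)A^*+tA_G$. By optimality,
$$0\ge \frac1t\,\mathbb E_F\Big[\frac1{A^*}-\frac1{A_t}\Big]=\mathbb E_F\frac{A_G-A^*}{A^*A_t}.$$
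For $t\le1/2$ the integrand is at least $-2g^*$. Let $t\downarrow0$ and apply Fatou's lemma. ∎

For an empirical distribution, $h$ is a minimum of finitely many linear functions and $\alpha$ solves a piecewise linear equation. So $G^*$ is easy to compute.

We will use (a) through the inequality
$$|S_F(G)-S_{F'}(G)|\le m(G)\,\|F-F'\|_\infty.\tag{2}$$

## 4. Proof of Theorem 1

For the upper bound, follow [1]. Draw prices $p_i\sim G^*$ independently and output
$$\frac12+\frac1n\sum_i\mathbf 1\{c_i\le p_i\}\,g^*(c_i)\Big(z_i-\frac12\Big).$$
This is $F$-feasible and unbiased, and its variance is at most $W/(4n)$.

For the lower bounds, fix an $F$-feasible procedure. Let $X_i$ indicate that $z_i$ is bought.

**Step 1: incentives limit information.** We show that, for every $\mathcal D$ with cost marginal $F$,
$$\sum_i\mathbb E[X_i\,g^*(c_i)^2]\le nW.\tag{3}$$
The averages $a=\frac1n\sum_i a_i$ and $P=\frac1n\sum_i P_i$ satisfy (1). Adding the constraints for two types shows that $a$ is nonincreasing on $\operatorname{supp}F$.

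Take a grid $x_1<\dots<x_k=\bar c$ in $\operatorname{supp}F$, and set $a(x_{k+1})=0$. Let $G$ put mass $a(x_l)-a(x_{l+1})$ at $x_l$ and its remaining mass at $0$. For $c\in\operatorname{supp}F$, let $x_j$ be the least grid point with $x_j\ge c$. Repeated use of (1) gives
$$P(c,z)\ge P(x_j,z)\ge\sum_{l\ge j}x_l\big(a(x_l)-a(x_{l+1})\big).$$
The right side is the expected payment to cost $c$ under $G$. Hence $S_F(G)\le b$. Also $A_G(c)\ge a(x_j)$.

Now let the grids increase to a countable dense subset of $\operatorname{supp}F$. Choose it to contain all discontinuities of $a$ and all support points that are isolated from the right. Then $a(x_j)\to a(c)$ for every $c\in\operatorname{supp}F$. Lemma 4(b) and Fatou's lemma give $\mathbb E_F[a\,g^{*2}]\le W$, which is (3).

**Step 2: a hard family.** Let $f=\min(g^*,K)$ and $s_i=2z_i-1$. For $|t|<1/K$, let $z$ given $c$ be Bernoulli with mean $(1+tf(c))/2$. The target is then $\frac12+\gamma t$, where $\gamma=\mathbb E_Ff/2$.

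Relative to $t=0$, the transcript has density $\prod_{i:X_i=1}(1+tf(c_i)s_i)$. This is a polynomial in $t$ with bounded coefficients. The terms of its score are martingale differences in the order of purchase. By (3), the Fisher information is
$$I(t)=\sum_i\mathbb E_t\frac{X_i\,f(c_i)^2}{1-t^2f(c_i)^2}\le\frac{nW}{1-t^2K^2}.\tag{4}$$
For an unbiased estimator, the Cramér–Rao inequality at $t=0$ gives $\operatorname{Var}\hat\theta\ge\gamma^2/(nW)$. As $K\to\infty$ we have $\gamma\to W/2$. This proves (a).

For (b), use the van Trees inequality [7] with the cosine-squared prior on $[-T,T]$. It says that every estimator has Bayes risk at least
$$\frac{\gamma^2}{\sup_{|t|\le T}I(t)+\pi^2/T^2}.$$
Let $\delta=(b^2n)^{-1/4}=(n/B^2)^{1/4}$. We may assume $\delta<1/12$. Take $K=1/(b\delta)$ and $T=\sqrt\delta/K$. Then $T^{-2}=\delta n$, and
$$\mathbb E_Ff\ge W-\frac{\mathbb E_Fg^{*2}}{4K}\ge W(1-\delta/4).$$
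Since $W\ge1$, the risk is at least
$$\frac W{4n}\cdot\frac{(1-\delta/4)^2}{(1-\delta)^{-1}+\pi^2\delta}\ \ge\ (1-12\delta)\frac W{4n}.\qquad∎$$

## 5. Learning the price rule

As in [3], we optimize against the earlier reports and spend extra while the sample is small. Let $\hat F_i$ be the empirical distribution of the first $i-1$ reported costs. Put $\rho_1=1$ and $G_1=\delta_1$. For $i\ge2$ put
$$\ell_i=\min(i-1,\ n-i+1),\qquad\rho_i=\sqrt{b/\ell_i},\qquad G_i=(1-\rho_i)\,G^*(\hat F_i)+\rho_i\delta_1 .$$
Each value of $\ell_i$ is at most $n/2$ and occurs at most twice. So, for every sequence of reports,
$$m(G_i)\le2b+\rho_i,\qquad\sum_i\rho_i\le1+2\sqrt{2B}\le4\sqrt B.\tag{5}$$

Let $F_i$ be the conditional law of $c_i$ given the earlier agents, and let $V_i=\mathbb E_{F_i}\,g_{G_i}$.

**Proposition 5.** In both models, for $i\ge2$ and $\varepsilon=(b\ell_i)^{-1/2}$,
$$\|(V_i-W)_+\|_2\le CW(\varepsilon+\varepsilon^{3/2}).$$

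The difficulty is that $g_{G_i}$ depends on the sample and may be as large as $1/\rho_i$. We use the curvature supplied by Lemma 4(b), in the manner of localization arguments for empirical processes. We combine it with a partition of the quantiles that is finest among the most expensive agents.

### 5.1 Passing to quantiles

Let $\lambda$ be Lebesgue measure on $(0,1]$. Let $Q$ be a nonincreasing function that maps $\lambda$ to $F$. Fix $i\ge2$. We define random probability measures $\mu$ and $\nu$ that $Q$ maps to $\hat F_i$ and $F_i$, respectively.

* In the i.i.d. model, write $c_j=Q(U_j)$ with independent uniform $U_j$. Let $\mu$ be the empirical measure of $U_1,\dots,U_{i-1}$, and let $\nu=\lambda$.
* In the random-order model, give the $k$-th most expensive agent the cell $((k-1)/n,k/n]$. Let $\mu$ be uniform on the cells of the first $i-1$ arrivals, and let $\nu$ be uniform on the other cells.

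We write $\sigma f=\int f\,d\sigma$.

**Lemma 6.** Let $\sigma\in\{\mu-\lambda,\ \nu-\lambda\}$ and $1\le\ell\le\ell_i$.

(i) For every fixed $f\in L^2(\lambda)$, $\ \|\sigma f\|_2\le(\lambda f^2/\ell)^{1/2}$.

(ii) Let $I$ be an interval with $\ell|I|\ge1$, and let $q\ge2$. Then, with the supremum taken over subintervals,
$$\Big\|\sup_{I'\subseteq I}|\sigma(I')|\Big\|_q\le C_q\,(|I|/\ell)^{1/2}.$$

*Proof.* First consider the empirical measure of $k\ge\ell$ independent uniform points. Part (i) is the variance of a sample mean.

For (ii), let $N$ be the number of points in $I$. Let $d_N$ be the Kolmogorov distance between their empirical law and the uniform law on $I$. Then
$$k|\sigma(I')|\le\big|N-k|I|\big|+2Nd_N.$$
Since $k|I|\ge1$, Bernstein's inequality gives $\|N-k|I|\|_q\le C_q(k|I|)^{1/2}$. The Dvoretzky–Kiefer–Wolfowitz inequality [8] states that $\Pr(\sqrt N\,d_N>x\mid N)\le2e^{-2x^2}$. It gives the same bound for $\|Nd_N\|_q$.

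For the random-order model, draw $k\le n$ independent uniform points. Complete the set of cells they occupy to a set of $k$ cells, uniformly at random. The result is a uniformly random $k$-set. Given this set, the expected empirical measure of the points is uniform on it, by symmetry. Both bounds therefore carry over by Jensen's inequality. Take $k=i-1$ for $\mu$ and $k=n-i+1$ for $\nu$. ∎

The sets $\{Q\le p\}$ are intervals. So $D_i:=\|\hat F_i-F_i\|_\infty$ satisfies
$$\|D_i\|_2\le C\ell_i^{-1/2}.\tag{6}$$

### 5.2 Proof of Proposition 5

Write $g$, $\hat g$ and $g^*$ for the inverse allocations of $G_i$, $G^*(\hat F_i)$ and $G^*(F)$, composed with $Q$. They are nonincreasing functions on $(0,1]$. Put $\hat W=W(\hat F_i,b)\ge1$. Then
$$V_i=\nu g,\qquad\lambda g^*=W,\qquad g\le\min(\hat g,\ 1/\rho_i),\qquad\mu g\le\hat W,\qquad\mu g^2\le\hat W/b.\tag{7}$$
The last inequality is Lemma 4(b) for $\hat F_i$.

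Let $J=\lfloor\ell_i^{1/3}\rfloor$ and $\ell=J^3\in[\ell_i/8,\ell_i]$. Partition $(0,1]$ into the intervals
$$I_j=\big((j-1)^3/\ell,\ j^3/\ell\big],\qquad j=1,\dots,J.$$
They satisfy $j^2\le\ell|I_j|\le3j^2$. Let $Z\ge1$ be the least number such that, for both choices of $\sigma$,

* $|\sigma(I)|\le Z\ell^{-1/2}$ for all intervals $I$, and
* $|\sigma(I)|\le Zj^{9/8}/\ell$ for all $j$ and all intervals $I\subseteq I_j$.

By Lemma 6(ii), $\mathbb EZ^{20}\le C(1+\sum_jj^{-20/8})\le C$.

**Step 1: comparing the two optima.** Let $D=\|\hat F_i-F\|_\infty$. Then $D\le\min(1,CZ\varepsilon)$, because $b\le1$.

By (2) and Lemma 4(a), the rule $G^*(F)$ pays at most $b(1+2D)$ under $\hat F_i$. Mixing it with $\delta_0$ gives $\hat W\le(1+2D)\,\mu g^*$. Thus
$$\hat W\le W+\Delta,\qquad\Delta:=2DW+3|(\mu-\lambda)g^*|,\qquad\|\Delta\|_2\le CW\varepsilon.\tag{8}$$
The norm bound uses Lemma 6(i) and $\lambda g^{*2}\le W/b$.

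In the other direction, (2) gives $S_F(G_i)\le b(1+2D)+\rho_i=b(1+\eta)$, where $\eta=2D+\varepsilon$. By Lemma 4(b), $\lambda(g^{*2}/g)\le(1+\eta)W$. Hence
$$\chi:=\lambda\Big[\frac{(g-g^*)^2}{g}\Big]=\lambda g-2W+\lambda\Big[\frac{g^{*2}}g\Big]\le\lambda g-W+\eta W.\tag{9}$$

**Step 2: an envelope for $g$.** Let $M_j=\sup_{I_j}g$ and $M_{J+1}=0$. We claim that
$$M_j\le CZ^3\hat W^{1/2}\,\varepsilon\,\ell\,j^{-3/2}.\tag{10}$$
Note that $(\ell/b)^{1/2}\le C\varepsilon\ell$. If $j\le5Z^2$, then (10) follows from $g\le1/\rho_i\le(8\ell/b)^{1/2}$.

Otherwise $k=j-1\ge4Z^2$, and
$$\ell\,\mu\big((0,k^3/\ell]\big)\ge k^3-Zk^{17/8}\ge k^3/2\ge j^3/16 .$$
On $(0,k^3/\ell]$ we have $g\ge M_j$. So (7) gives $M_j^2\,j^3/(16\ell)\le\hat W/b$, which proves (10).

**Step 3: deviations of $g$.** Put $H=Z^5\hat W^{1/2}\varepsilon$. Let $T$ replace a function by its $\lambda$-average on each $I_j$. For either $\sigma$, split
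$$\sigma g=\sigma(g-Tg)+\sigma T(g-g^*)+\sigma Tg^*.$$

*First term.* On $I_j$, the function $g$ takes values in $[M_{j+1},M_j]$, and its superlevel sets are intervals. The layer-cake formula, summation by parts and (10) give
$$|\sigma(g-Tg)|\le\frac{2Z}\ell\sum_j(M_j-M_{j+1})\,j^{9/8}\le\frac{CZ}\ell\sum_jM_j\,j^{1/8}\le CH\sum_jj^{-11/8}\le CH .$$

*Second term.* Let $\psi=\sigma(I_j)/|I_j|$ on $I_j$, so that $\sigma T(g-g^*)=\lambda[\psi(g-g^*)]$. We have
$$\lambda[\psi^2g]\le\sum_j\frac{\sigma(I_j)^2M_j}{|I_j|}\le\frac{Z^2}\ell\sum_jM_j\,j^{1/4}\le CH\sum_jj^{-5/4}\le CH.$$
By Cauchy–Schwarz, $|\sigma T(g-g^*)|\le C\sqrt{H\chi}\le CH+\chi/2$.

*Third term.* The function $Tg^*$ is not random, and $\lambda(Tg^*)^2\le W/b$. By Lemma 6(i), $\Gamma=\max_\sigma|\sigma Tg^*|$ satisfies $\|\Gamma\|_2\le CW\varepsilon$.

**Step 4: conclusion.** Let $e=\max_\sigma|\sigma g|$, which is finite because $g$ is bounded. Step 3 gives
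$$e\le CH+\chi/2+\Gamma.$$
By (7), (8) and (9), $\chi\le\Delta+e+\eta W$. Hence $e\le C(H+\Gamma+\Delta+\eta W)$, and
$$V_i=\nu g\le\mu g+2e\le W+C(H+\Gamma+\Delta+\eta W).$$
The terms $\Gamma$, $\Delta$ and $\eta W$ have $L^2$ norm at most $CW\varepsilon$. By Hölder's inequality and (8),
$$\|H\|_2\le\varepsilon\,\|Z\|_{20}^5\,\|\hat W\|_2^{1/2}\le C\varepsilon\sqrt{W(1+\varepsilon)}.$$
This proves Proposition 5. ∎

Put $R=\sum_i(V_i-W)_+$. Since $V_1=1\le W$, summing Proposition 5 over $i$ gives
$$\|R\|_2\le CW\big(b^{-1/2}n^{1/2}+b^{-3/4}n^{1/4}\big)\le\frac{CnW}{\sqrt B}.\tag{11}$$

## 6. The mechanism and the proof of Theorem 2

The mechanism uses independent prices until the budget is nearly spent. It then switches to dependent offers. These have a deterministic cost bound and still give every remaining agent a positive chance of being bought. The device is borrowed from stratified resampling [9]. The rules $G_i$ of Section 5 are computed from the earlier reports in both phases.

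**Phase 1.** Offer agent $i$ a price $p_i\sim G_i$, drawn with fresh randomness, and set
$$\xi_i=\mathbf 1\{c_i\le p_i\}\,g_{G_i}(c_i).$$
Let $\tau$ be the least $t\ge0$ such that the first $t$ agents have been paid at least $B-\sqrt B-3$ in total. Put $\tau=n$ if there is no such $t$. Phase 1 consists of the agents $1,\dots,\tau$.

**Phase 2.** Let $L\ge0$ be the least integer with $2^{-L}\le b$. Round prices up to the set $\{2^{-k}:0\le k\le L\}$. Let $w_{ik}$ be the probability that a draw from $G_i$ rounds to $2^{-k}$. Put
$$\kappa=\frac{\sqrt B}{5b(n-\tau)+8\sqrt B}.$$

For each $k$, take a copy of $[0,\infty)$ and place one independent uniform *mark* in each unit interval $[j,j+1)$. On copy $k$, give the agents $i=\tau+1,\dots,n$ consecutive segments of lengths $\kappa w_{ik}$, starting at $0$.

Offer agent $i$ the highest price $2^{-k}$ for which her segment on copy $k$ contains a mark. Make no offer if she has no mark. Let $N_i$ be the number of her marks on copies with $2^{-k}\ge c_i$, and set
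$$\xi_i=\frac{N_i}{\kappa A_i^+},\qquad A_i^+=\sum_{k:\,2^{-k}\ge c_i}w_{ik}\ \ge\ A_{G_i}(c_i)>0 .$$

**Output.** In both phases, buy exactly when the report is at most the offered price, and pay that price. Note that $\xi_i\ne0$ only if $z_i$ is bought. Output
$$\hat\theta=\frac12+\frac1n\sum_i\xi_iy_i,\qquad y_i=z_i-\frac12 .$$

### Incentives and budget

An agent's offer does not depend on her own report. So the mechanism is truthful and individually rational for every outcome of the coins.

Each price is at most $1$, and $B\ge4$. So Phase 1 pays at most $B-\sqrt B-2$.

A price $p$ rounds to at most $2p+b$. By (5), $\sum_k2^{-k}w_{ik}\le5b+2\rho_i$. An initial segment of length $x$ contains at most $x+1$ marks. So Phase 2 pays at most
$$\sum_k2^{-k}\Big(1+\kappa\sum_{i>\tau}w_{ik}\Big)\le2+\kappa\big(5b(n-\tau)+8\sqrt B\big)=2+\sqrt B .$$
The total is always at most $B$.

### Unbiasedness and conditional variance

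Fix the sequence of agents. This fixes all the rules $G_i$. Write $g_i=g_{G_i}(c_i)$. Then
$$n(\hat\theta-\bar z)=\sum_{i\le\tau}(\xi_i-1)y_i+\sum_{i>\tau}(\xi_i-1)y_i .$$
The first sum is a stopped martingale. Its mean is zero and its second moment is $\mathbb E\sum_{i\le\tau}(g_i-1)y_i^2$.

Now condition on Phase 1 as well. Since $\mathbb EN_i=\kappa A_i^+$, the second sum has mean zero. This proves unbiasedness, and it shows that the two sums are orthogonal.

Moreover, $\sum_{i>\tau}\xi_iy_i$ is a sum of independent contributions, one for each mark. Its variance is at most the sum of their second moments, which is
$$\sum_{i>\tau}\frac{y_i^2}{\kappa A_i^+}\le\kappa^{-1}\sum_{i>\tau}g_iy_i^2.$$

Next we average over the sequence. For the analysis, draw $p_i\sim G_i$ for all $i$, including those with $i>\tau$. Let $\mathcal H_t$ be generated by the first $t$ agents and $p_1,\dots,p_t$. Then $\mathbb E[g_i\mid\mathcal H_{i-1}]=V_i$, and $\kappa^{-1}\mathbf 1\{\tau<i\}$ is $\mathcal H_{i-1}$-measurable. Using $y_i^2\le1/4$ and $g_i\ge1$, we get
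$$\begin{aligned}
4n^2\,\mathbb E(\hat\theta-\bar z)^2&\le\sum_{i=1}^n\mathbb E(V_i-1)+\mathbb E\Big[\kappa^{-1}\sum_{i>\tau}V_i\Big]\\
&\le n(W-1)+W\,\mathbb E\big[\kappa^{-1}(n-\tau)\big]+\big(1+\|\kappa^{-1}\|_2\big)\|R\|_2 .
\end{aligned}\tag{12}$$

### Phase 2 is short

Put $Y=b(n-\tau)/\sqrt B$. Then $\kappa^{-1}=5Y+8$ and $n-\tau=nY/\sqrt B$. We show that $\|Y\|_2\le C$.

Let $x_i=p_i\mathbf 1\{c_i\le p_i\}$, and set $D_1=0$. By (2) and Lemma 4(a),
$$\mathbb E[x_i\mid\mathcal H_{i-1}]=S_{F_i}(G_i)\le b+2bD_i+\rho_i.$$
Consider the martingale $\mathcal M_t=\sum_{i\le t}(x_i-\mathbb E[x_i\mid\mathcal H_{i-1}])$. By (5),
$$\mathbb E\mathcal M_\tau^2\le\sum_i\mathbb Ex_i^2\le\sum_i\mathbb Ep_i\le2B+4\sqrt B.$$
If $\tau<n$, then $\sum_{i\le\tau}x_i\ge B-\sqrt B-3$. So in all cases
$$b(n-\tau)\le5\sqrt B+3+2b\sum_{i=1}^nD_i+|\mathcal M_\tau| .$$
By (6), $\|b\sum_iD_i\|_2\le Cb\sqrt n\le C\sqrt B$. Hence $\|Y\|_2\le C$.

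It follows that $\|\kappa^{-1}\|_2\le C$ and $\mathbb E[\kappa^{-1}(n-\tau)]\le Cn/\sqrt B$. Substituting these bounds and (11) into (12) proves part 3 of Theorem 2.

Finally, in the i.i.d. model, part 2 gives
$$\operatorname{Var}\hat\theta=\mathbb E(\hat\theta-\bar z)^2+\operatorname{Var}\bar z,$$
and $\operatorname{Var}\bar z\le1/(4n)$. This proves the last claim of the theorem. ∎

*Remark.* The offers never depend on the purchased data. For moments in $[0,1]^d$, as in [2, Section 4], the estimator can therefore be applied coordinatewise. Theorem 2 then holds for squared Euclidean error, with both bounds multiplied by $d$.

## 7. Proof of Theorem 3

An unbiased procedure must be prepared to buy from a rare expensive agent. This wastes money when no such agent exists. We quantify the tradeoff.

Put $\delta=B^{-1/2}\le1/2$, and recall that $b\le1/2$. Unless stated otherwise, the data are $\mathrm{Bernoulli}(1/2)$ and independent of the costs. We may assume that all variances below are finite.

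**First distribution.** Let $F_0$ be the point mass at $b$, so that $W(F_0,b)=1$. Let $a$ and $P$ be the average interim allocation and payment under $F_0$, and put $x=a(1)/b$. By (1), $a(1)\le a(b)$ and
$$P(b,z)\ge P(1,z)+b\big(a(b)-a(1)\big)\ge b\,a(b)+(1-b)\,a(1).$$
The budget constraint bounds the right side by $b$. Hence $a(1)\le b\le1/2$ and $a(b)\le1-x/2$.

Apply the Cramér–Rao inequality with $f\equiv1$, using the equality in (4). It gives
$$4n\operatorname{Var}^*_{F_0}(\hat\theta)\ge\frac1{a(b)}\ge1+\frac x2 .$$
If $x\ge\delta/50$, we are done. Assume from now on that $x<\delta/50$.

**One expensive agent.** Let each cost be $1$ with probability $p$ and $b$ otherwise. Let the data be Bernoulli, with means $q_1$ and $q_b$ in the two groups. Let $N$ be the number of agents with cost $1$.

The conditional means $\mathbb E[\hat\theta\mid N=k]$ do not depend on $p$. The polynomials $p^k(1-p)^{n-k}$ are linearly independent. So unbiasedness for all $p$ forces
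$$\mathbb E[\hat\theta\mid N=1]=\frac{(n-1)q_b+q_1}n.\tag{13}$$

Let $\mathbb E_1$ denote expectation given $N=1$, with $q_b=q_1=1/2$. Let $X$ indicate that the expensive agent is bought, and let $s=2z-1$ be her signed data. The other agents have cost $b$, so $\mathbb E_1X=a(1)$.

Changing $q_1$ to $(1+t)/2$ multiplies the law of the transcript by $1+tXs$. So (13) gives $\mathbb E_1[\hat\theta Xs]=1/(2n)$. In particular $a(1)>0$.

Since $s$ is independent of $X$ and the other data, $\mathbb E_1[\bar zXs]=a(1)/(2n)$. By Cauchy–Schwarz,
$$\mathbb E_1(\hat\theta-\bar z)^2\ge\frac{(1-a(1))^2}{4n^2a(1)}\ge\frac1{16nBx}.$$

**Second distribution.** Let $F'$ be the cost law above with $p=1/n$. Then $\Pr(N=1)\ge1/e$.

Differentiate the unbiasedness identity in a common data mean $q=q_1=q_b$, at $q=1/2$. This gives $\operatorname{Cov}(\hat\theta,\bar z)=1/(4n)=\operatorname{Var}\bar z$. Therefore
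$$4n\operatorname{Var}^*_{F'}(\hat\theta)\ge1+4n\,\mathbb E(\hat\theta-\bar z)^2\ge1+\frac1{4eBx}\ge1+4.5\,\delta .$$

On the other hand, consider the rule that offers $1$ with probability $b\delta$, offers $b$ with probability $1-\delta-b\delta$, and offers $0$ otherwise. Its expected payment is at most $b$. So
$$W(F',b)\le\frac1{1-\delta}+\frac1{nb\delta}\le1+3\delta .$$
The ratio under $F'$ is thus at least $(1+4.5\delta)/(1+3\delta)\ge1+\delta/100$. ∎
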